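\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\vt}{{\vartheta}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\Del}{{\Delta}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\la}{{\lambda}}
\newcommand{\te}{{\theta}}
\newcommand{\vp}{{\varpi}}
\newcommand{\vs}{{\varsigma}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
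\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\bbY}{{\mathbb Y}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}
\title{A short proof of limit theorems for signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of Kifer's strong moment invariance principle in variational norms for the normalized iterated sums
$\bbS_N^{(\nu)}(t)=N^{-\nu/2}\sum_{0\leq k_1<\dots<k_\nu<[Nt]}\xi(k_1)\otimes\cdots\otimes\xi(k_\nu)$
of a weakly dependent stationary vector sequence. The approximating Brownian motion comes from Lindeberg's method and the Kantorovich--Rubinstein duality for a weighted norm. One dyadic inequality then turns fixed time estimates for $\nu=1,2$ into variational estimates for all $\nu$ at once. The exponents in the resulting rates are explicit and do not depend on the dimension. We derive also the two versions for iterated integrals. The one for suspensions requires an additional assumption, as we show by an example.
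\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\xi(k),\,k\in\bbZ$ be a centered stationary sequence of $d$-dimensional random vectors. Its signature is the family of iterated sums
\begin{equation}\label{sig}
\Sig^{(\nu)}(u,v)=\sum_{[u]\leq k_1<\dots<k_\nu<[v]}\xi(k_1)\otimes\cdots\otimes\xi(k_\nu),\qquad 0\leq u\leq v,\ \nu\geq1,
\end{equation}
which we normalize by setting $\bbS_N^{(\nu)}(s,t)=N^{-\nu/2}\Sig^{(\nu)}(Ns,Nt)$. Under boundedness and $\phi$-mixing assumptions Friz and Kifer \cite{FK} approximated $\bbS_N^{(\nu)}$ almost surely by iterated It\^o integrals with a drift correction $\bbW_N^{(\nu)}$, all built from one Brownian motion. Under more general moment and mixing conditions Kifer \cite{Ki23} obtained the estimates
\begin{equation}\label{intro}
E\|\bbS_N^{(\nu)}-\bbW_N^{(\nu)}\|_{p/\nu,[0,T]}^{4M/\nu}\leq CN^{-\ve_\nu},\qquad\nu=1,\dots,4M
\end{equation}
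in the $p/\nu$-variation norms, where $2<p<3$, $M>\frac p{p-2}$ and $\ve_\nu>0$. Almost sure counterparts appear in \cite{Ki25}.

The only earlier proof of (\ref{intro}) known to us is the one in \cite{Ki23}. It starts with maximal inequalities for iterated sums and builds the coupling by means of blocks with gaps, characteristic functions and the theorem of Berkes and Philipp \cite{BP}. It then passes from supremum to variational norms, separately for $\nu=1$ and $\nu=2$, through a Kolmogorov--Chentsov type theorem. For $\nu\geq3$ it needs a version of Lyons' extension theorem for discontinuous paths and a further induction with nested partitions.

In this paper we prove (\ref{intro}) under the same assumptions, for every $M\geq1$ and with $\ve_\nu=\frac{p-2}{1000p\nu}$. Two observations make the proof short. The first is that a Kantorovich--Rubinstein distance with suitable weights compares the whole sequence of block sums with a Gaussian sequence. Taylor's formula bounds this distance, and so the coupling need not be constructed block after block. The second is that for two signatures $\bbX,\bbY$ and any $\la>0$ the numbers
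\[
x_\nu=|\bbX^{(\nu)}|+|\bbY^{(\nu)}|+\la|\bbX^{(\nu)}-\bbY^{(\nu)}|
\]
satisfy the Chen relations as inequalities. An elementary lemma bounds the variation of any such family in terms of its first two levels, and with $\la$ a small power of $N$ this bound is already (\ref{intro}). As a result, the coupling error has to be estimated only in $L^1$, at fixed times and for $\nu=1,2$.

Most of the ingredients have a history. The martingale approximation is Gordin's \cite{Go}, and it was applied to moments of iterated sums, for instance, in \cite{KKM}. Strong invariance principles based on conditional means and covariances go back to Eberlein \cite{Eb}, and couplings by smoothing and Lindeberg's method go back to Yurinskii \cite{Yu}. Our coupling is closest to those of \cite{DMR} and \cite{CDM}, where Lindeberg's method is combined with a conditional form of the Kantorovich--Rubinstein theorem on each dyadic scale. We use only the ordinary form and do not aim at good exponents. The block decomposition of the second level is that of \cite{FK} and \cite{Ki23}. Lemma \ref{dyadic} combines three familiar devices from the rough paths theory: a dyadic form of the extension argument of \cite{Lyo}, a subadditive homogeneous norm (see \cite{FV}) and the control of variation by dyadic increments (see \cite{LQ}). A related way of treating differences as additional coordinates of one path can be found in \cite{FKZ}. No result of these works or of \cite{Ki23} is used below. We rely only on textbook facts, and the main ones are stated at the beginning of Section \ref{sec3}.

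The paper is organized as follows. Section \ref{sec2} contains the definitions and the statements. In Section \ref{sec3} we prove moment estimates and the dyadic lemma, and construct the Brownian motion. Section \ref{sec4} completes the proof of the main theorem. In Sections \ref{sec5} and \ref{sec6} we deduce its continuous time versions.

\section{Preliminaries and main results}\label{sec2}

\subsection{Discrete time case}\label{subsec2.1}
For a vector or a tensor $x$ we denote by $|x|$ the sum of the absolute values of its coordinates, so that $|x\otimes y|=|x||y|$, and we write $\|X\|_a=(E|X|^a)^{1/a}$. Let the centered stationary sequence $\xi$ be defined on a probability space $(\Om,\cF,P)$ with $\sig$-algebras $\cF_{m,n}\subset\cF$, $-\infty\leq m\leq n\leq\infty$, which increase with the interval $[m,n]$. The dependence and approximation coefficients are
\begin{align}
\vp_{b,a}(n)&=\sup_{k\geq0}\,\sup_g\|E(g|\cF_{-\infty,k})-Eg\|_a,\label{varpi}\\
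\be(a,n)&=\sup_{k\geq0}\|\xi(k)-E(\xi(k)|\cF_{k-n,k+n})\|_a,\label{beta}
\end{align}
where $g$ runs over real $\cF_{k+n,\infty}$-measurable functions with $\|g\|_b\leq1$. As in \cite{Ki23}, we assume that for some integers $L,M\geq1$ and $K=\max(2L,8M)$,
\begin{equation}\label{cond}
E|\xi(0)|^K<\infty\quad\mbox{and}\quad\sum_{l=1}^\infty l\Big(\sqrt{\sup_{m\geq l}\be(K,m)}+\vp_{L,8M}(l)\Big)<\infty.
\end{equation}
By Lemma \ref{cov} below the following matrices are then well defined:
\begin{equation}\label{matrices}
\vs=\lim_{n\to\infty}\frac1n\sum_{0\leq k,l<n}E(\xi(k)\otimes\xi(l)),\qquad\Gam=\sum_{l=1}^\infty E(\xi(0)\otimes\xi(l)).
\end{equation}
Given a Brownian motion $\cW$ with the covariance matrix $\vs$ at time 1, put $\bbW^{(0)}=1$, $\bbW^{(1)}(u,v)=\cW(v)-\cW(u)$ and, for $\nu\geq2$,
\begin{equation}\label{rec}
\bbW^{(\nu)}(u,v)=\int_u^v\bbW^{(\nu-1)}(u,w)\otimes d\cW(w)+\int_u^v\bbW^{(\nu-2)}(u,w)\otimes\Gam\,dw
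\end{equation}
with the It\^o integral. The same recursion with $W_N(t)=N^{-1/2}\cW(Nt)$ in place of $\cW$ defines $\bbW_N^{(\nu)}$, and a change of time gives $\bbW_N^{(\nu)}(s,t)=N^{-\nu/2}\bbW^{(\nu)}(Ns,Nt)$.

A family $\bbX^{(\nu)}(u,v)\in(\bbR^d)^{\otimes\nu}$ with $\bbX^{(0)}=1$ is called multiplicative if it obeys the Chen relations
\begin{equation}\label{chen}
\bbX^{(\nu)}(u,w)=\sum_{k=0}^\nu\bbX^{(k)}(u,v)\otimes\bbX^{(\nu-k)}(v,w),\qquad u\leq v\leq w.
\end{equation}
For $\Sig$ they follow by counting how many of the indices in (\ref{sig}) precede the middle point. The recursion (\ref{rec}) says that the formal tensor series $\bbW=\sum_{\nu\geq0}\bbW^{(\nu)}$ solves $d\bbW(u,v)=\bbW(u,v)\otimes(d\cW(v)+\Gam dv)$ with $\bbW(u,u)=1$. So does $\bbW(0,u)^{-1}\otimes\bbW(0,v)$, which is therefore a continuous and multiplicative version of $\bbW$. We always take this version.

For a function $\gamma(s,t)$ and any $r>0$ set
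\[
\|\gamma\|_{r,[U,V]}=\sup_{U=t_0<\dots<t_n=V}\Big(\sum_{0\leq i<n}|\gamma(t_i,t_{i+1})|^r\Big)^{1/r}.
\]
All our functions are right continuous, so these suprema are measurable. The following result contains Theorem 2.1 of \cite{Ki23}.

\begin{theorem}\label{thm2.1}
Assume (\ref{cond}). Then the product of $(\Om,\cF,P)$ and the unit square with the Lebesgue measure carries a Brownian motion $\cW$ with the covariance matrix $\vs$ such that for all $p\in(2,3)$, $T>0$, $N\geq1$ and $\nu=1,\dots,4M$,
\begin{equation}\label{main}
E\|\bbS_N^{(\nu)}-\bbW_N^{(\nu)}\|^{4M/\nu}_{p/\nu,[0,T]}\leq CN^{-\ve/\nu},\qquad\ve=\frac{p-2}{1000p},
\end{equation}
where $C$ does not depend on $N$.
\end{theorem}

\subsection{Direct continuous time setup}\label{subsec2.2}
For a measurable process $\xi(t),\,t\in\bbR$ with locally integrable paths introduce the multiplicative family
\[
\bbY^{(\nu)}(u,v)=\int_{u\leq u_1\leq\dots\leq u_\nu\leq v}\xi(u_1)\otimes\cdots\otimes\xi(u_\nu)\,du_1\cdots du_\nu.
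\]
Let $\xi$ be centered and stationary, let the $\sig$-algebras $\cF_{s,t}$ have real indices, and take the suprema in (\ref{varpi}) and (\ref{beta}) over real $k\geq0$. Put $\Sig=\bbY$, $\eta(k)=\bbY^{(1)}(k,k+1)$, $F(k)=\bbY^{(2)}(k,k+1)$ and
\begin{equation}\label{matrices2}
\vs=\lim_{n\to\infty}\frac1n\sum_{0\leq k,l<n}E(\eta(k)\otimes\eta(l)),\qquad\Gam=\sum_{l=1}^\infty E(\eta(0)\otimes\eta(l))+EF(0).
\end{equation}
Define $\bbS_N^{(\nu)}$ and $\bbW_N^{(\nu)}$ from these $\Sig$, $\vs$ and $\Gam$ as before.

\begin{theorem}\label{thm2.2}
Under (\ref{cond}) the conclusion of Theorem \ref{thm2.1} holds in this setup.
\end{theorem}

\subsection{Suspension setup}\label{subsec2.3}
Return to $\sig$-algebras with integer indices. Let $\vt$ be an invertible $P$-preserving map of $\Om$ and let $\tau$ be a roof function with $\hat L^{-1}\leq\tau\leq\hat L$ for a constant $\hat L$. Set $\bar\tau=E\tau$ and define $\sig_k,\,k\in\bbZ$ by $\sig_0=0$ and $\sig_{k+1}-\sig_k=\tau\circ\vt^k$. Consider a measurable process such that
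\[
\xi(\sig_k(\om)+u,\om)=\xi(u,\vt^k\om)\quad\mbox{for }k\in\bbZ,\ 0\leq u<\tau(\vt^k\om).
\]
Now put $\Sig(u,v)=\bbY(u\bar\tau,v\bar\tau)$, $\eta(k)=\bbY^{(1)}(\sig_k,\sig_{k+1})$ and $F(k)=\bbY^{(2)}(\sig_k,\sig_{k+1})$, and keep the formulas (\ref{matrices2}). Let $\be$ be the larger of the coefficients (\ref{beta}) of the sequences $\eta(k)$ and $\tau\circ\vt^k$.

\begin{theorem}\label{thm2.3}
Suppose that $E\eta(0)=0$, $E\int_0^\tau|\xi(s)|^Kds<\infty$, the series in (\ref{cond}) converges and
\begin{equation}\label{extra}
\sum_{l=0}^\infty\sup_{k\geq0}\|F(k)-E(F(k)|\cF_{k-l,k+l})\|_2<\infty.
\end{equation}
Then the conclusion of Theorem \ref{thm2.1} holds in this setup.
\end{theorem}

\begin{remark}\label{rem2.4}
Condition (\ref{extra}) is absent from Theorem 2.3 of \cite{Ki23}, but the proof there uses a law of large numbers for $F(k)$, and some assumption of this kind is necessary. Take $\Om=\{-1,1\}$ with equal weights, $\vt={\rm id}$, $\tau=1$, trivial $\cF_{m,n}$ and $\xi(t,\om)=(\cos2\pi t,\,\om\sin2\pi t)$. Then $\eta(k)=0$ and all the other assumptions hold. The matrix $F(k)=F(0)$ is antisymmetric with $F^{12}(0)=\om/4\pi$. Hence $\vs=\Gam=0$ and $\bbW_N^{(2)}=0$, whereas $\bbS_N^{(2)}(0,1)=F(0)$ for all $N$.
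\end{remark}

\section{Auxiliary estimates}\label{sec3}

We write $q=4M$, $E_n=E(\cdot|\cF_{-\infty,n})$ and $S=\Sig^{(1)}$. For a process with one time parameter $Z(m,n)$ means $Z(n)-Z(m)$. Constants $C$ may change from line to line and may depend on the setup, $p$ and $T$, but never on times, indices or $N$. We will use three classical results.

\emph{Burkholder's inequality} (\cite{HH}, Theorem 2.10, combined with Minkowski's inequality). For $a\geq2$ and martingale differences $u_k$ in a given finite dimensional space, $\|\sum u_k\|_a^2\leq C_a\sum\|u_k\|_a^2$. Likewise, $\|\int u\otimes d\cW\|_a^2\leq C_a\int\|u(t)\|_a^2dt$ for It\^o integrals.

\emph{The Kantorovich--Rubinstein theorem} (\cite{Vi}, Theorems 1.3 and 1.14). For two laws with finite means on a finite dimensional normed space, the minimal expected distance over all their couplings equals the supremum of the differences of integrals of 1-Lipschitz functions.

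\emph{The transfer theorem} (\cite{Ka}, Theorem 6.10). Let $\pi$ be a law on a product of two Polish spaces whose first marginal is the law of a random element $X$ on $\Om$. Then there is $Y$ on $\Om\times[0,1]$ such that $(X,Y)$ has the law $\pi$.

\subsection{Moment estimates}\label{subsec3.1}
The mixing assumption enters only through the following lemma.

\begin{lemma}\label{mix}
There is a nonincreasing sequence $\te$ with $\sum_{n\geq0}(n+1)\te(n)<\infty$ such that for $0\leq m\leq k\leq l\leq n$,
\begin{equation}\label{theta}
\|E_mg-Eg\|_a\leq\te(k-m)\quad\mbox{and}\quad\|g-E_ng\|_a\leq\te(n-l)
\end{equation}
both for $g=\xi(k)$, $l=k$, $a=2q$ and for $g=\xi(k)\otimes\xi(l)$, $a=q$.
\end{lemma}
\begin{proof}
Form $g_r$ by replacing each factor $\xi(j)$ in $g$ with $E(\xi(j)|\cF_{j-r,j+r})$. Then $g_r$ is $\cF_{k-r,l+r}$-measurable. As $K=\max(2L,2q)$, H\"older's inequality gives $\|g_r\|_L\leq C$ and $\|g-g_r\|_a\leq C\be(K,r)$. Taking $r=n-l$ we get $\|g-E_ng\|_a\leq C\be(K,n-l)$. For $k>m$ and $r=[(k-m)/2]$ we apply (\ref{varpi}) to the coordinates of $g_r$ and get
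\[
\|E_mg-Eg\|_a\leq C\be(K,r)+C\vp_{L,2q}(k-m-r).
\]
For $k=m$ this norm is at most $C$. The assertion now follows from (\ref{cond}).
\end{proof}

\begin{lemma}\label{mom}
There is an $(\cF_{-\infty,n})$-martingale $Z(n),\,n\geq0$ such that $\|Z(n)-S(0,n)\|_{2q}\leq C$. For integers $0\leq m\leq n$,
\begin{equation}\label{mom12}
\|Z(m,n)\|_{2q}+\|S(m,n)\|_{2q}\leq C(n-m)^{1/2},\qquad\|\Sig^{(2)}(m,n)\|_q\leq C(n-m).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{theta}) the series $Z(n)=\sum_{k\geq0}E_n\xi(k)$ converges in $L^{2q}$. It defines a martingale, and
\[
h_n=Z(n)-S(0,n)=\sum_{k\geq n}E_n\xi(k)-\sum_{0\leq k<n}(\xi(k)-E_n\xi(k))
\]
satisfies $\|h_n\|_{2q}\leq2\sum_j\te(j)$. Thus the differences $z_k=Z(k,k+1)=\xi(k)+h_{k+1}-h_k$ are bounded in $L^{2q}$, and Burkholder's inequality gives the first estimate. In $\Sig^{(2)}(m,n)=\sum_{k=m}^{n-1}S(m,k)\otimes\xi(k)$ substitute $S(m,k)=Z(m,k)+h_m-h_k$ and sum by parts:
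\begin{align*}
\Sig^{(2)}(m,n)={}&\sum_{k=m}^{n-1}Z(m,k)\otimes z_k-Z(m,n)\otimes h_n\\
&+\sum_{k=m}^{n-1}\big(z_k\otimes h_{k+1}+(h_m-h_k)\otimes\xi(k)\big).
\end{align*}
The first sum consists of $n-m$ martingale differences with $L^q$-norms at most $C(n-m)^{1/2}$, so its norm is at most $C(n-m)$. H\"older's inequality gives the same bound for the other terms.
\end{proof}

\begin{lemma}\label{cov}
The matrices (\ref{matrices}) exist, and for integers $0\leq m<n$,
\begin{align}
&\|E_m\Sig^{(2)}(m,n)-(n-m)\Gam\|_q\leq C,\label{cov1}\\
&\|E_m(Z(m,n)^{\otimes2})-(n-m)\vs\|_1\leq C(n-m)^{1/2}.\label{cov2}
\end{align}
\end{lemma}
\begin{proof}
Let $g=\xi(k)\otimes\xi(l)$ with $m\leq k\leq l$, and let $j=k+[(l-k)/2]$. By (\ref{theta}),
\[
\|E_jg\|_q=\big\|E_j\big((\xi(k)-E_j\xi(k))\otimes\xi(l)\big)+E_j\xi(k)\otimes E_j\xi(l)\big\|_q\leq C\te([(l-k)/2]).
\]
The same bound follows for $E_mg$ and for $c(l-k):=Eg$. In particular, $\sum_ii|c(i)|<\infty$, so $\Gam$ exists and $E\Sig^{(2)}(m,n)=\sum_{i\geq1}(n-m-i)^+c(i)$ is within $C$ of $(n-m)\Gam$. Using (\ref{theta}) once more we have
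\[
\|E_mg-Eg\|_q\leq C\te([\max(k-m,\,l-k)/2]).
\]
The sum of these bounds over all $l\geq k\geq m$ is $C\sum_i(2i+1)\te([i/2])<\infty$, which proves (\ref{cov1}). Adding the transposed and the diagonal terms we obtain $\|E_m(S(m,n)^{\otimes2})-(n-m)\vs\|_q\leq C$ with $\vs=c(0)+\Gam+\Gam^\top$, and this identifies the limit in (\ref{matrices}). Finally, $\|Z(m,n)^{\otimes2}-S(m,n)^{\otimes2}\|_1\leq C(n-m)^{1/2}$ by Lemma \ref{mom}.
\end{proof}

\subsection{A dyadic estimate for variational norms}\label{subsec3.2}

\begin{lemma}\label{dyadic}
Let $2<p<3$, $\al>1/p$, $A>0$ and $D=2^J$, where $J\geq0$ and $q\geq3$ are any integers. Let random functions $x_\nu(u,v)\geq0$, $\nu=0,\dots,q$ with $x_0=1$ satisfy
\begin{equation}\label{subchen}
x_\nu(u,w)\leq\sum_{k=0}^\nu x_k(u,v)x_{\nu-k}(v,w),\qquad0\leq u\leq v\leq w\leq D.
\end{equation}
Suppose that for all integers $0\leq m<n\leq D$,
\begin{equation}\label{dyhyp}
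\begin{aligned}
E\|x_\nu\|^{q/\nu}_{p/\nu,[m,m+1]}&\leq A&&\mbox{for }1\leq\nu\leq q,\\
E\,x_\nu(m,n)^{q/\nu}&\leq A(n-m)^{q\al}&&\mbox{for }\nu=1,2.
\end{aligned}
\end{equation}
Then $E\|x_\nu\|^{q/\nu}_{p/\nu,[0,D]}\leq CAD^{q\al}$ for $1\leq\nu\leq q$, where $C$ depends only on $p,q$ and $\al$.
\end{lemma}
\begin{proof}
Replacing $x_\nu$ by $A^{-\nu/q}x_\nu$ we may take $A=1$. For $0\leq j\leq J$ let $\cD_j$ consist of the $2^{J-j}$ intervals $[i2^j,(i+1)2^j]\subset[0,D]$, and set
\[
b_\nu(j)=2^{-j\nu\al}\max_{I\in\cD_j}\|x_\nu(I)\|_{q/\nu}.
\]
By (\ref{dyhyp}) the numbers $b_\nu(0)$, $b_1(j)$ and $b_2(j)$ do not exceed 1. Halving an interval and using (\ref{subchen}) with H\"older's inequality we get
\[
b_\nu(j+1)\leq2^{1-\nu\al}b_\nu(j)+\sum_{k=1}^{\nu-1}b_k(j)b_{\nu-k}(j).
\]
Since $\nu\al>1$ for $\nu\geq3$, induction in $\nu$ shows that $b_\nu(j)\leq C$ for all $\nu$ and $j$.

Put $\rho=\max_{1\leq\nu\leq q}(\nu!\,x_\nu)^{1/\nu}$. By (\ref{subchen}) and the binomial formula, $\rho(u,w)\leq\rho(u,v)+\rho(v,w)$. We have just seen that $\|\rho(I)\|_q\leq C2^{j\al}$ for $I\in\cD_j$. For $I\in\cD_0$ the variation $\|\rho\|_{p,I}\leq\sum_\nu(\nu!\|x_\nu\|_{p/\nu,I})^{1/\nu}$ has $L^q$-norm at most $C$ by (\ref{dyhyp}).

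Any subinterval of $[0,D]$ splits into the maximal intervals from $\bigcup_j\cD_j$ which it contains, at most two from each $\cD_j$, and at most two end pieces, each lying in an interval from $\cD_0$. Split in this way all intervals of a partition. The pieces do not overlap, so subadditivity of $\rho$ and Minkowski's inequality yield
\[
\|\rho\|_{p,[0,D]}\leq2\Big(\sum_{I\in\cD_0}\|\rho\|_{p,I}^p\Big)^{1/p}+2\sum_{j=0}^J\Big(\sum_{I\in\cD_j}\rho(I)^p\Big)^{1/p}.
\]
As $q\geq p$, we have $\|(\sum y_i^p)^{1/p}\|_q\leq(\sum\|y_i\|_q^p)^{1/p}$ for $y_i\geq0$. Hence the $L^q$-norm of the right hand side is at most $C\sum_{j=0}^J2^{(J-j)/p}2^{j\al}\leq CD^\al$. It remains to note that $\|x_\nu\|_{p/\nu,[0,D]}\leq\|\rho\|^\nu_{p,[0,D]}$.
\end{proof}

The lemma supplies, in particular, what we need to know about $\bbW$, namely
\begin{equation}\label{brown}
\|\bbW^{(\nu)}(u,v)\|_a\leq C_a(v-u)^{\nu/2}\quad\mbox{and}\quad E\|\bbW^{(\nu)}\|^{q/\nu}_{p/\nu,[m,m+1]}\leq C
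\end{equation}
for $1\leq\nu\leq q$ and $1\leq a<\infty$. The first bound follows from (\ref{rec}) and Burkholder's inequality by induction. For the second one we may take $m=0$. Apply the lemma to $x_\nu(u,v)=|\bbW^{(\nu)}([u],[v])|$ with $\al=1/2$. By Brownian scaling this gives the required bound for partitions of $[0,1]$ with points in $2^{-J}\bbZ$, uniformly in $J$. Now let $J\to\infty$ and use continuity and monotone convergence.

\subsection{Strong approximation}\label{subsec3.3}

\begin{proposition}\label{coupling}
On $\Om\times[0,1]^2$ there is a Brownian motion $\cW$ with the covariance matrix $\vs$ such that $E|S(0,n)-\cW(n)|\leq Cn^{19/40}$ for all integers $n\geq1$.
\end{proposition}
\begin{proof}
Let $B$ be an auxiliary Brownian motion with the covariance matrix $\vs$, independent of $\cF$. For $k\geq1$ denote by $X_k$ and $Y_k$ the increments of $Z$ and $B$ over the block $[(k-1)^{20},k^{20}]$, and set $w_k=k^{-19/2}$. We claim that
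\begin{equation}\label{lip}
|Ef(X_1,\dots,X_n)-Ef(Y_1,\dots,Y_n)|\leq C
\end{equation}
for all $n$ and all $f:(\bbR^d)^n\to\bbR$ with $|f(x)-f(y)|\leq\sum_{k\leq n}w_k|x_k-y_k|$.

Put $\tilde f(x)=Ef((x_k+k^8\zeta_k)_{k\leq n})$, where $\zeta_k$ are independent standard Gaussian vectors. Then $|f-\tilde f|\leq C\sum_kw_kk^8\leq C$. As a function of $x_k$ alone, $\tilde f$ is the convolution of a $w_k$-Lipschitz function with the density of $k^8\zeta_k$. Placing one derivative on the former and the others on the latter, we see that the second and the third derivatives of $\tilde f$ in $x_k$ are bounded by $Cw_kk^{-8}$ and $Cw_kk^{-16}$, respectively.

We replace $B$ by $Z$ on the intervals $[j^2,(j+1)^2]$, one at a time. Let $V_j$ be the vector of the first $n$ block increments of the path $t\mapsto Z(t\wedge j^2)+B(t\vee j^2)$. Thus $V_0=(Y_k)_{k\leq n}$ and $V_{n^{10}}=(X_k)_{k\leq n}$. If $(k-1)^{10}\leq j<k^{10}$ then $V_{j+1}$ and $V_j$ arise from one and the same vector $R$ by adding, respectively,
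\[
U=Z(j^2,(j+1)^2)\quad\mbox{and}\quad U'=B(j^2,(j+1)^2)
\]
to its $k$-th entry. Here $R$ is measurable with respect to the $\sig$-algebra $\cG$ generated by $\cF_{-\infty,j^2}$ and the increments of $B$ after time $(j+1)^2$. Given $\cG$, both $U$ and $U'$ are centered, and their second moments are $E_{j^2}(U^{\otimes2})$ and $(2j+1)\vs$. Since $2j+1\leq2k^{10}$, these moments differ in $L^1$ by at most $Ck^5$ in view of (\ref{cov2}), while $E|U|^3+E|U'|^3\leq Ck^{15}$ by (\ref{mom12}). Taylor's formula at $R$ gives
\[
|E\tilde f(V_{j+1})-E\tilde f(V_j)|\leq Cw_k(k^{-8}k^5+k^{-16}k^{15})\leq Cw_kk^{-1}.
\]
At most $10k^9$ values of $j$ correspond to each $k$. The total error is therefore at most $C\sum_kw_kk^8=C\sum_kk^{-3/2}$, and (\ref{lip}) follows.

By the Kantorovich--Rubinstein theorem, $(X_k)_{k\leq n}$ and $(Y_k)_{k\leq n}$ have a coupling $\pi_n$ with $\int\sum_{k\leq n}w_k|x_k-y_k|\,d\pi_n\leq C$. Appending zeros, regard $\pi_n$ as laws on $(\bbR^d)^\bbN\times(\bbR^d)^\bbN$. They are tight because each coordinate is. A weak limit point $\pi$ is a coupling of the two infinite sequences, and $\int\sum_{k\geq1}w_k|x_k-y_k|\,d\pi\leq C$ by lower semicontinuity. Apply the transfer theorem first to $\pi$ and then to the joint law of $(Y_k)_{k\geq1}$ and $B$. We obtain a Brownian motion $\cW$ on $\Om\times[0,1]^2$ whose block increments, denoted again by $Y_k$, satisfy $E\sum_kw_k|X_k-Y_k|\leq C$.

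If $k^{20}\leq n<(k+1)^{20}$ then $n-k^{20}\leq Ck^{19}$, and so by Lemma \ref{mom},
\[
E|S(0,n)-\cW(n)|\leq C+w_k^{-1}E\sum_{i\leq k}w_i|X_i-Y_i|+C(n-k^{20})^{1/2}\leq Ck^{19/2}.
\]
Since $k^{19/2}\leq n^{19/40}$, the proof is complete.
\end{proof}

\section{Discrete time case estimates}\label{sec4}

From now on $\cW$ is given by Proposition \ref{coupling}. We will pass from first moments to higher ones by the Cauchy--Schwarz inequality
\begin{equation}\label{cs}
E|X|^a\leq(E|X|)^{1/2}(E|X|^{2a-1})^{1/2}.
\end{equation}

\subsection{Fixed time estimates for the second level}\label{subsec4.1}

\begin{lemma}\label{second}
For integers $0\leq m<n$,
\[
E|\Sig^{(2)}(m,n)-\bbW^{(2)}(m,n)|\leq Cn^{1-1/480}.
\]
\end{lemma}
\begin{proof}
Divide $[m,n]$ by points $m=t_0<\dots<t_r=n$ into intervals of length $\ell=\lceil n^{1-1/240}\rceil$, the last of which may be shorter. Then $r\leq2n^{1/240}\leq2\ell$. By (\ref{chen}),
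\begin{equation}\label{blocks}
\Sig^{(2)}(m,n)=(n-m)\Gam+\sum_{j<r}Q_j+\sum_{j<r}S(m,t_j)\otimes S(t_j,t_{j+1}),
\end{equation}
where $Q_j=\Sig^{(2)}(t_j,t_{j+1})-(t_{j+1}-t_j)\Gam$. The same formula holds for $\bbW$.

We have $\|Q_j\|_2\leq C\ell$ by (\ref{mom12}) and $\|E_{t_j}Q_j\|_2\leq C$ by (\ref{cov1}). If $i+2\leq j<r$ then $\|Q_i-E_{t_j}Q_i\|_2\leq\ell^2\te(\ell)\leq C$ by Lemma \ref{mix}. Hence, for the Euclidean inner product,
\[
|E\langle Q_i,Q_j\rangle|=|E\langle Q_i-E_{t_j}Q_i,Q_j\rangle+E\langle Q_i,E_{t_j}Q_j\rangle|\leq C\ell.
\]
It follows that $\|\sum_jQ_j\|_2^2\leq C(r\ell^2+r^2\ell)\leq Cn^{2-1/240}$. The corresponding terms for $\bbW$ are independent and centered, so their sum obeys the same bound.

By Proposition \ref{coupling}, (\ref{mom12}) and (\ref{cs}) with $a=2$, the increments of $S$ and $\cW$ between any two integers in $[0,n]$ differ in $L^2$ by at most $Cn^{1/2-1/160}$. The increments themselves have $L^2$-norms at most $Cn^{1/2}$. Thus the last sum in (\ref{blocks}) differs in $L^1$ from its Brownian counterpart by at most $Crn^{1-1/160}\leq Cn^{1-1/480}$.
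\end{proof}

\subsection{Variational norm estimates for all levels}\label{subsec4.2}
Set $\Del^{(\nu)}=\Sig^{(\nu)}-\bbW^{(\nu)}$. For integers $0\leq m<n$ we now know that
\begin{align}
E\|\Sig^{(\nu)}\|^{q/\nu}_{p/\nu,[m,m+1]}&\leq C,&&1\leq\nu\leq q,\label{H1}\\
\|\Sig^{(\nu)}(m,n)\|_{2q/\nu}&\leq C(n-m)^{\nu/2},&&\nu=1,2,\label{H2}\\
E|\Del^{(\nu)}(m,n)|&\leq Cn^{\nu/2-1/480},&&\nu=1,2.\label{H3}
\end{align}
Indeed, the variation in (\ref{H1}) equals $|\xi(m)|$ for $\nu=1$ and vanishes for $\nu\geq2$. The other two bounds come from Lemma \ref{mom}, Proposition \ref{coupling} and Lemma \ref{second}. The next statement therefore completes the proof of Theorem \ref{thm2.1}.

\begin{proposition}\label{criterion}
Any right continuous multiplicative family $\Sig$ with the properties (\ref{H1})--(\ref{H3}) satisfies (\ref{main}).
\end{proposition}
\begin{proof}
Let $D$ be the smallest of the numbers $2^J,\,J\geq0$ with $D\geq NT$. Put $\al=\frac12-480\ve$, so that $\frac1p<\al<\frac12$, and
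\[
x_0=1,\qquad x_\nu=|\Sig^{(\nu)}|+|\bbW^{(\nu)}|+\la|\Del^{(\nu)}|\quad(\nu\geq1),\qquad\la=D^{\ve/q}.
\]
The norm $|(a,b)|_\la=|a|+|b|+\la|a-b|$ on pairs of tensors satisfies
\[
|(a\otimes a',b\otimes b')|_\la\leq|(a,b)|_\la|(a',b')|_\la,
\]
because $|a\otimes a'-b\otimes b'|\leq|a-b||a'|+|b||a'-b'|$. Hence (\ref{chen}) implies (\ref{subchen}).

Let $\nu=1,2$ and $0\leq m<n\leq D$. By (\ref{H2}) and (\ref{brown}), $E|\Del^{(\nu)}(m,n)|^{q/\nu}$ is at most $C(n-m)^{q/2}$. By these bounds together with (\ref{H3}) and (\ref{cs}), it is also at most $CD^{q/2-1/960}$. The geometric mean of the two estimates with the weights $2\al$ and $1-2\al=960\ve$ is
\[
E|\Del^{(\nu)}(m,n)|^{q/\nu}\leq C(n-m)^{q\al}D^{q(1/2-\al)-\ve}.
\]
Note also that $(n-m)^{q/2}\leq(n-m)^{q\al}D^{q(1/2-\al)}$ and $\la^{q/\nu}\leq D^\ve\leq D^{q(1/2-\al)}$. Thus the second condition in (\ref{dyhyp}) holds with $A=CD^{q(1/2-\al)}$. So does the first one, by (\ref{H1}), (\ref{brown}) and the inequality $x_\nu\leq2\la(|\Sig^{(\nu)}|+|\bbW^{(\nu)}|)$. As $|\Del^{(\nu)}|\leq x_\nu/\la$, Lemma \ref{dyadic} yields
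\begin{equation}\label{final}
E\|\Del^{(\nu)}\|^{q/\nu}_{p/\nu,[0,D]}\leq C\la^{-q/\nu}AD^{q\al}=CD^{q/2-\ve/\nu},\qquad1\leq\nu\leq q.
\end{equation}
Finally, $\|\bbS_N^{(\nu)}-\bbW_N^{(\nu)}\|_{p/\nu,[0,T]}\leq N^{-\nu/2}\|\Del^{(\nu)}\|_{p/\nu,[0,D]}$ and $D\leq CN$, which gives (\ref{main}).
\end{proof}

\begin{remark}\label{rem4.3}
Let $0<\delta<\ve/q$. Multiplying (\ref{final}) by $D^{\delta q/\nu-q/2}$ and summing over $D=2^J$ we see that $\sup_NN^\delta\|\bbS_N^{(\nu)}-\bbW_N^{(\nu)}\|_{p/\nu,[0,T]}$ belongs to $L^{q/\nu}$. So the same Brownian motion provides also an almost sure approximation of the type obtained in \cite{FK} and \cite{Ki25}.
\end{remark}

\section{Continuous time case: direct setup}\label{sec5}

By Proposition \ref{criterion}, in both continuous time setups it suffices to check (\ref{H1})--(\ref{H3}). Since $|\bbY^{(\nu)}(u,v)|\leq(\int_u^v|\xi(s)|ds)^\nu$, we have
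\begin{equation}\label{local}
\|\bbY^{(\nu)}\|_{p/\nu,[u,v]}\leq\Big(\int_u^v|\xi(s)|ds\Big)^\nu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
The bound (\ref{H1}) follows from (\ref{local}). The proof of Lemma \ref{mix} works for real $k\leq l$, with $\te([k-m])$ and $\te([n-l])$ in (\ref{theta}). Integrating these bounds and shifting $\te$ by one, we obtain (\ref{theta}) for the sequence $\eta$, and also for $g=F(k)$, $l=k$, $a=q$. Apart from stationarity, centering and the moment of order $2q$, nothing else about the sequence was used in Lemmas \ref{mom}, \ref{cov}, \ref{second} and Proposition \ref{coupling}. Hence they all apply to $\eta$. By (\ref{chen}), $\Sig^{(1)}(m,n)=\sum_{m\leq k<n}\eta(k)$ and
\begin{equation}\label{etaF}
\Sig^{(2)}(m,n)=\sum_{m\leq k<l<n}\eta(k)\otimes\eta(l)+\sum_{m\leq k<n}F(k).
\end{equation}
As $\|F(k)\|_q\leq C$, this gives (\ref{H2}). The proof of the first estimate in (\ref{mom12}) works in $L^2$ as well, and it needs only that the bounds in (\ref{theta}) be summable. Applied to $F(k)-EF(0)$ it shows that
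\begin{equation}\label{lln}
\Big\|\sum_{m\leq k<n}F(k)-(n-m)EF(0)\Big\|_2\leq C(n-m)^{1/2}.
\end{equation}
The term $EF(0)$ in (\ref{matrices2}) contributes exactly $(n-m)EF(0)$ to $\bbW^{(2)}(m,n)$. Thus (\ref{H3}) follows from (\ref{etaF}), (\ref{lln}), Proposition \ref{coupling} and Lemma \ref{second}.
\end{proof}

\section{Continuous time case: suspensions}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
Extend $\sig_k$ to real indices by linear interpolation and set $\tilde\Sig(u,v)=\bbY(\sig_u,\sig_v)$. As $\int_0^\tau|\xi(s)|ds\in L^K$, the sequence $\eta$ satisfies (\ref{cond}) and $F(k)\in L^{K/2}$. In view of (\ref{extra}), the proof of Lemma \ref{mix} with $g=F(k)$ and $g_r=E(g|\cF_{k-r,k+r})$ gives summable bounds in $L^2$, and so (\ref{lln}) holds. As in Section \ref{sec5}, we conclude that $\tilde\Sig$ satisfies (\ref{H2}) and (\ref{H3}). It remains to remove the random time change.

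For $s\leq t$ put
\[
G(s,t)=\sup_{s\leq u\leq v\leq t}\big(|\bbY^{(1)}(u,v)|+|\bbY^{(2)}(u,v)|^{1/2}\big).
\]
By (\ref{local}) and (\ref{H2}) for $\tilde\Sig$, Lemma \ref{dyadic} applies to $x_\nu=|\tilde\Sig^{(\nu)}|$ with $\al=1/2$ and with $2q$ in place of $q$. Since $\sig_D\geq D/\hat L$, it gives $\|G(0,\ell)\|_{2q}\leq C(1+\ell)^{1/2}$ for all $\ell\geq0$.

Let $H(s,t)$ be either $G(s,t)^{2q}$ or $(\int_s^t|\xi(u)|du)^q$. The suspension flow preserves the measure $du\,dP$ on $\{(\om,u):0\leq u<\tau(\om)\}$. Therefore
\[
E\int_0^\tau H(a+u,\,a+u+\ell+\hat L)\,du
\]
does not depend on $a\in\bbR$. Compare $a=s-\hat L$ with $a=0$. As $H$ increases with the interval, we get $EH(s,s+\ell)\leq\hat L^2EH(0,\ell+2\hat L)$ for all real $s$. The second choice of $H$, together with (\ref{local}), proves (\ref{H1}) for $\Sig$. The first one gives
\begin{equation}\label{window}
\|G(s,s+\ell)\|_{2q}\leq C(1+\ell)^{1/2},
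\end{equation}
which implies (\ref{H2}) for $\Sig$.

Finally, fix integers $0\leq m<n$. Lemma \ref{mom} for the sequence $\tau\circ\vt^k-\bar\tau$ shows that $\|\sig_k-k\bar\tau\|_2\leq Ck^{1/2}$. So the event $\Om_0$ on which $|\sig_k-k\bar\tau|\leq n^{2/3}$ for both $k=m$ and $k=n$ has probability at least $1-Cn^{-1/3}$. Set $G_k=G(k\bar\tau-n^{2/3},k\bar\tau+n^{2/3})$ and $G_*=G(0,n\hat L)$. Use (\ref{chen}) to compare each of the intervals $[\sig_m,\sig_n]$ and $[m\bar\tau,n\bar\tau]$ with the smallest interval containing both. For $\nu=1,2$ this yields
\[
|\Sig^{(\nu)}(m,n)-\tilde\Sig^{(\nu)}(m,n)|\leq C(G_m+G_n)G_*^{\nu-1}+2G_*^\nu\,{\bf1}_{\Om\setminus\Om_0}.
\]
By (\ref{window}) and the Cauchy--Schwarz inequality the right hand side has expectation at most $Cn^{\nu/2-1/6}$. Hence (\ref{H3}) passes from $\tilde\Sig$ to $\Sig$, and Proposition \ref{criterion} completes the proof.
\end{proof}

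\end{document}
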